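\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sph}{\mathbb S}
\newcommand{\Disk}{\mathbb D}
\newcommand{\Mspace}{\mathbb M}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}

\title[Submaximal Boundary Static Kernels]
{Classification of Manifolds with Submaximal Boundary Static Kernels}
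\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sheng and Yi classified the complete $n$-manifolds whose space of boundary
static potentials has the largest possible dimension, $n$. For every $n\ge3$
we extend the classification to dimension at least $n-1$, with no assumption
on the topology, the ends, or the scalar curvature. Such a manifold is covered
by a domain in a space form or by a warped product over an explicit surface.
The compact examples of nonconstant curvature have connected boundary, and
they include a family with $q$ lobes for every $q\ge2$. The threshold $n-1$
is optimal: at dimension $n-2$ the local geometry of a complete example can
depend on a free function of two variables.
\end{abstract}

\maketitle

\section{Introduction}

Static potentials are the obstruction to prescribing a small change of scalar
curvature \cite{FM,Corvino}. If the mean curvature of the boundary is
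prescribed as well, the obstruction also satisfies a boundary condition
\cite{CV,Sheng}. We use the notation of \cite{SY}.

\begin{definition}
Let $(M^n,g)$ be a connected Riemannian manifold with smooth boundary, outward
unit normal $\nu$, boundary metric $\hat g$, and second fundamental form $h$.
Put
\[
 L^*u=-(\Delta u)g+\Hess u-u\Ric,\qquad
 \Phi^*u=(L^*u,\ u_\nu\hat g-uh).
\]
The nonzero elements of $\ker L^*$ are \emph{static potentials}, and those of
$\ker\Phi^*$ are \emph{boundary static potentials}.
\end{definition}

If $\partial M\ne\varnothing$, then $\dim\ker\Phi^*\le n$ \cite{Sheng}. Sheng
and Yi \cite{SY} determined the complete manifolds for which equality holds.
For $n\ge3$ these are space-form domains with one or two boundary components.
They also gave two examples with $\dim\ker\Phi^*=n-1$, namely a product
$\Sph^2_+\times\Sph^{n-2}$ and a Euclidean ball with collinear holes
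\cite[Examples~8.1 and~8.2]{SY}. Here we find all complete manifolds of
dimension $n\ge3$ with
\[
 \dim\ker\Phi^*\ge n-1 .
\]
For $n=3$ this covers every case in which there are two independent boundary
static potentials.

The other closest results mostly concern manifolds without boundary. He,
Petersen and Wylie \cite{HPW1,HPW2} proved that a complete simply connected
manifold with several potentials is a warped product. They observed that
$n-1$ potentials lead to a two-dimensional base, and that the closed simply
connected case gives $\Sph^2\times\Sph^{n-2}$. The relevant surface metrics
are classical \cite[9.118]{Besse}. In dimension three, Tod \cite{Tod} found
the local form of a metric with two potentials, and Lafontaine
\cite{Lafontaine} treated closed manifolds. Medvedev \cite{Medvedev} obtained
a partial classification of complete three-manifolds without boundary. He
also showed that $\dim\ker\Phi^*=1$ on a compact three-manifold if some
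boundary static potential has a nonempty zero set disjoint from $\partial M$.
A boundary can cut off the singularities of a local model, so metrics appear
that have no complete extension. The main task is to decide which boundaries
close up and which can occur together.

We first describe the models. Let $\Mspace^d_\kappa$ be the complete simply
connected space form of curvature $\kappa$, with $\Mspace^1_\kappa=\R$, and
let $\mathcal H^d_\kappa$ be the $(d+1)$-dimensional space of solutions of
$\Hess\phi=-\kappa\phi g$ on it. For $\kappa\in\R$,
$\varepsilon\in\{-1,0,1\}$, and a \emph{mass} $m\ne0$, set
\[
 V(r)=\varepsilon-\kappa r^2-2mr^{2-n},\qquad r_0=(n|m|)^{1/(n-2)}.
\]
If $V$ is positive somewhere on $(0,\infty)$, let $I=(r_-,r_+)$ be the
rightmost component of $\{V>0\}$ and consider the Kottler surface
\[
 P=I\times\R,\qquad g_P=V^{-1}dr^2+V\,d\tau^2 .
\]
When $r_\pm$ is a simple zero of $V$, put $\beta_\pm=4\pi/|V'(r_\pm)|$. Taking
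$\tau$ modulo $\beta_\pm$ and adding a center at $r=r_\pm$ then gives a smooth
open disk $\Disk_\pm$. A \emph{half} of this disk is a closed region bounded
by a geodesic through the center.

A \emph{profile} is a geodesic of $r^{-2}g_P$ on which $\tau$ is not constant
and which has infinite $g_P$-length in both directions. It is a graph
$r=\rho(\tau)$ over an open interval $J_\rho$, and it satisfies
\[
 \lambda^2\rho^2(\rho')^2=V(\rho)^2\bigl(V(\rho)-\lambda^2\rho^2\bigr)
\]
for a constant $\lambda>0$. Lemma~\ref{lem:profiles} lists all profiles. We
write
\[
 A_\rho=\{(r,\tau)\in P:\ \tau\in J_\rho,\ r>\rho(\tau)\},
\]
and use the same symbol for the image of this set in $\Disk_-$.

Finally, for a surface $B$ with a positive function $r$, let $\Isom(B,r)$ be
the group of isometries preserving $r$. A group $\Gamma$ acting freely and
properly discontinuously on the warped product
$B\times_r\Mspace^{n-2}_\varepsilon$ is \emph{admissible} if it is contained
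in $\Isom(B,r)$ or, when $(n,\varepsilon)=(3,1)$, in
$\Isom(B,r)\times2\pi\Z$. Here $2\pi\Z$ translates the fiber $\R$.

\begin{theorem}[Nonconstant curvature]\label{thm:main}
Let $(M^n,g)$, $n\ge3$, be complete and connected, with nonempty boundary and
nonconstant sectional curvature. Then $\dim\ker\Phi^*\ge n-1$ if and only if
\[
 M\cong(B\times_r\Mspace^{n-2}_\varepsilon)/\Gamma,
\]
where $\Gamma$ is admissible and $(B,r)$ is one of the following surfaces with
nonempty boundary.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\varepsilon m>0$, $V(r_0)=0$, $r\equiv r_0$, and $B$ is a complete
simply connected surface of curvature $n\kappa=\varepsilon(n-2)r_0^{-2}$ with
geodesic boundary. If $m>0$, it is a hemisphere.

\item $m>0$, $\varepsilon=1$, $V(r_0)>0$, and $B$ is the disk
$\{r\le r_0\}\subset\Disk_-$ or, when $\kappa>0$, one of the disks
$\{r\ge r_0\}$ and $\{r\ge\rho_q(\tau)\}$ in $\Disk_+$. Here $q$ is any
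integer with
\begin{equation}\label{eq:q}
 2\le q<q_*:=\frac{2\sqrt{(n-2)V(r_0)}}{r_0\,|V'(r_+)|},
\end{equation}
and $\rho_q$ is the profile of least period $\beta_+/q$, which exists and is
unique up to translation.

\item $m>0$, $\kappa\le0$, and $B$ is $\overline{A_\rho}\subset P$ for any
profile $\rho$, or a half of $\Disk_-$, or $\Disk_-\setminus A_\rho$ for a
profile with $|J_\rho|\le\beta_-$.

\item $m<0$, $\varepsilon=-1$, $\kappa<0$, and
$B=B_0\setminus\bigcup_jA_{\rho_j}$, where $B_0$ is
\begin{itemize}
\item $\overline{A_\rho}\subset P$ for any profile $\rho$; or
\item $\Disk_-$ or a half of it, if $V(r_0)<0$; or
\item $I\times J$ for a nondegenerate closed interval $J\subseteq\R$, possibly
unbounded, if $V(r_0)=0$.
\end{itemize}
The $\rho_j$ are any family, possibly empty, of nonconstant profiles whose
intervals are pairwise disjoint proper subsets of the range of $\tau$ on
$B_0$.
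\end{enumerate}
Every such quotient is complete, has scalar curvature $n(n-1)\kappa$ and
nonconstant sectional curvature, and satisfies $\dim\ker\Phi^*=n-1$.
\end{theorem}

The number $q_*$ takes every value in $(1,\infty)$, so every $q\ge2$ occurs.

In constant curvature we can treat all kernel dimensions at once. If
$\Sigma\subset\Mspace^n_\kappa$ is a connected hypersurface with
$h=\lambda\hat g$ and $\lambda$ constant, then
$\ell_\Sigma(u)=u_\nu-\lambda u$ is constant along $\Sigma$ for each
$u\in\mathcal H^n_\kappa$. For a geodesic sphere, the functional $\ell_\Sigma$
is a nonzero multiple of evaluation at the center.

\begin{theorem}[Constant curvature]\label{thm:constant}
Let $(M^n,g)$, $n\ge3$, be complete and connected, with nonempty boundary and
constant curvature $\kappa$, and let $k\ge1$. Then $\dim\ker\Phi^*\ge k$ if
and only if $M\cong\Omega/\Gamma$, where, for some $k$-dimensional subspace
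$W\subset\mathcal H^n_\kappa$,
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\Omega\subset\Mspace^n_\kappa$ is a closed domain bounded by a locally
finite family of disjoint complete connected totally umbilic hypersurfaces
$\Sigma_j$, with $\ell_{\Sigma_j}|_W=0$;
\item $\Gamma$ is a group of isometries of $\Mspace^n_\kappa$ that fixes each
element of $W$ and acts freely and properly discontinuously on $\Omega$.
\end{enumerate}
\end{theorem}

For compact manifolds the two theorems give a short list.

\begin{theorem}[Compact classification]\label{thm:compact}
A compact connected manifold $(M^n,g)$, $n\ge3$, with nonempty boundary
satisfies $\dim\ker\Phi^*\ge n-1$ if and only if it is one of the following:
\begin{enumerate}[label=\textup{(\roman*)}]
\item a compact domain in $\Mspace^n_\kappa$ bounded by disjoint geodesic
spheres whose centers lie on one geodesic;
\item for $n\ge4$, a warped product $B\times_r\Sph^{n-2}$, where $B$ is the
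hemisphere in Theorem~\ref{thm:main}\textup{(i)} or a disk in
Theorem~\ref{thm:main}\textup{(ii)};
\item for $n=3$, the quotient of $B\times_r\R$, with $B$ as in \textup{(ii)},
by $(b,\theta)\mapsto(\psi(b),\theta+2\pi l)$, where $\psi\in\Isom(B,r)$ and
$l\ge1$ is an integer.
\end{enumerate}
\end{theorem}

In particular, the two phenomena shown by the examples of Sheng and Yi cannot
occur on the same compact manifold. More generally, we have the following.

\begin{corollary}\label{cor:connected}
Let $(M^n,g)$, $n\ge3$, be complete and connected, with disconnected boundary
and $\dim\ker\Phi^*\ge n-1$. If the scalar curvature is nonnegative, or if
some boundary component is compact, then $g$ has constant curvature.
\end{corollary}

The local geometry in these results depends on finitely many parameters. This
is no longer true one dimension lower.

\begin{theorem}[Sharpness]\label{thm:sharp}
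Let $n\ge3$. Fix a reflection and a compact subset of the hyperbolic plane
$(X,\chi_0)$. Let $\chi$ be a reflection-invariant metric on $X$ of
nonconstant curvature, equal to $\chi_0$ outside the compact set and
sufficiently close to it in $C^\infty$. To each such $\chi$ one can assign a
complete manifold $M_\chi$, diffeomorphic to a closed half-space in $\R^n$,
with totally geodesic boundary and $\dim\ker\Phi^*=n-2$. If $M_\chi$ and
$M_{\chi'}$ have isometric nonempty open subsets, then $\chi$ and $\chi'$ are
isometric.
\end{theorem}

Corollary~\ref{cor:connected} also fails at dimension $n-2$
(Example~\ref{ex:cone}). For kernel dimensions between $2$ and $n-2$ and
nonconstant curvature, we prove only the reduction in
Proposition~\ref{prop:warped}, even when $M$ is compact. We do not consider
$n=2$, where a single potential forces constant curvature.

The proof of Theorem~\ref{thm:main} has three parts. We adapt the splitting of
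\cite{HPW1} to manifolds with boundary, and the boundary equation becomes the
geodesic equation of $r^{-2}g_B$. We then compare the periods and widths of
these geodesics with $\beta_\pm$. One substitution expresses these quantities
through a single function, whose monotonicity and convexity settle the closing
problem. Finally, the gradient lines of $r$ embed $B$ in $P$ or $\Disk_\pm$.

Sections~\ref{sec:warped}, \ref{sec:curves}, and~\ref{sec:global} contain
these three parts. Section~\ref{sec:constant} treats constant curvature and
the compact case, and Section~\ref{sec:sharp} proves the sharpness statements.

\section{Warped product structure and the mass}\label{sec:warped}

We write $D$ for the Levi-Civita connection and the gradient, and use
$\Rm(X,Y)=[D_X,D_Y]-D_{[X,Y]}$ and $h(X,Y)=g(D_X\nu,Y)$. Completeness means
metric completeness, with the boundary included. In this section $\partial M$
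may be empty, in which case $\ker\Phi^*=\ker L^*$.

We need the following known facts; see \cite[Sections~1 and~2 and
Lemma~3.5]{SY}. If $\ker\Phi^*\ne\{0\}$, the scalar curvature is a constant
$n(n-1)\kappa$, and $h=\lambda\hat g$ with $\lambda$ locally constant. The
equation $\Phi^*u=0$ then reads
\begin{equation}\label{eq:static}
 \Hess u=u(\Ric-n\kappa g),\qquad u_\nu=\lambda u .
\end{equation}
A solution is determined by its one-jet at any point, and also by its
restriction to any boundary component. For $u,v\in\ker\Phi^*$ the pair field
$X_{v,u}=vDu-uDv$ satisfies
\begin{equation}\label{eq:pair}
 D_YX_{v,u}=dv(Y)Du-du(Y)Dv .
\end{equation}
It is Killing and tangent to $\partial M$, and it is complete if $M$ is.
Finally, if $n\ge3$ and $\dim\ker L^*\ge n$, then $g$ has constant curvature
\cite[Theorem~2.3]{SY}.

The next proposition is a boundary version of \cite[Theorems~A and~B]{HPW1}
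and of the structure theorem of \cite{HPW2}. The two foliations in its proof
come from those papers.

\begin{proposition}\label{prop:warped}
Let $M$ be complete and connected, let $W\subset\ker\Phi^*$ have dimension $k$
with $2\le k\le n$, and let $Z$ be the common zero set of $W$. Then
$M\setminus Z$ is connected and dense. Its universal cover is a warped product
$B\times_w\Mspace^{k-1}_\varepsilon$ with $\varepsilon\in\{-1,0,1\}$, on which
$W$ lifts to $w\mathcal H^{k-1}_\varepsilon$. Moreover,
\begin{equation}\label{eq:base}
 \begin{gathered}
 k\Hess_Bw=w(\Ric_B-n\kappa g_B),\\
 w\Delta_Bw+(k-1)|Dw|^2+n\kappa w^2=(k-1)\varepsilon,
 \end{gathered}
\end{equation}
and $\partial B$ is totally geodesic for $w^{-2}g_B$. Conversely, these
conditions on $(B,w)$ imply $w\mathcal H^{k-1}_\varepsilon\subset\ker\Phi^*$
on the warped product.
\end{proposition}

\begin{proof}
\emph{Step 1. The two foliations.}
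At a point of $Z$ the map $u\mapsto du$ is injective on $W$. Thus $Z$ has
codimension $k\ge2$ in the interior, which gives the first assertion. For
$p\notin Z$ put
\[
 \mathcal E_p=\{Du(p):u\in W,\ u(p)=0\}.
\]
This distribution has rank $k-1$ and is spanned by the pair fields of $W$, so
it is tangent to $\partial M$. Call $\mathcal E$ vertical and
$\mathcal E^\perp$ horizontal. Because the pair fields are vertical, there is
a smooth horizontal field $\eta$ with
\[
 (Du)^\perp=u\eta\qquad\text{for all }u\in W .
\]
Apply \eqref{eq:pair} at $p$ with $u(p)=0$ and $v(p)=1$. For vertical fields
$U,U'$ and horizontal fields $Y,Y'$ we obtain
\begin{equation}\label{eq:foliations}
 (D_UU')^\perp=-\inner U{U'}\eta,\qquad \inner{D_YY'}U=0 .
\end{equation}
Hence both distributions are integrable.

A pair field is a Killing section of the integrable distribution $\mathcal E$.
It therefore preserves $\mathcal E$, and by \eqref{eq:foliations} it preserves
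$\eta$. Cartan's formula now gives $d\eta^\flat(U,\cdot)=0$ for vertical $U$.
On a horizontal leaf, $\eta^\flat=d\log|v|$ wherever $v\in W$ is nonzero. So
$\eta^\flat$ is closed, and $\eta=D\log w$ for a positive function $w$ on the
universal cover $\widetilde M$ of $M\setminus Z$.

\emph{Step 2. The local equations.}
The function $w$ is constant on vertical leaves, and $\phi=u/w$ is constant on
horizontal leaves for each $u\in W$. In coordinates adapted to both
foliations, \eqref{eq:foliations} says that $g=g_B+w^2g_F$. The warped product
formulas \cite[9.106]{Besse} give
\begin{align*}
 \Hess u&=\phi\Hess_Bw+w\bigl(\Hess_F\phi+|Dw|^2\phi g_F\bigr),\\
 \Ric&=\Ric_B-\tfrac{k-1}{w}\Hess_Bw+\Ric_F
       -\bigl(w\Delta_Bw+(k-2)|Dw|^2\bigr)g_F .
\end{align*}
The horizontal part of \eqref{eq:static} is therefore the first equation in
\eqref{eq:base}. The vertical part is
\[
 \Hess_F\phi=\phi A,\qquad A=\Ric_F-\mu g_F,
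\]
where $\mu$ is the left side of the second equation in \eqref{eq:base}.
Separation of variables shows that $\mu$ is constant. Scale $w$ so that
$\mu=(k-1)\varepsilon$ with $\varepsilon\in\{-1,0,1\}$.

Every tangent vector $U$ of the local factor $F$ is the gradient of some
$\phi$ vanishing at its base point. As in \cite[Theorem~2.3]{SY}, commuting
derivatives gives
\[
 \Rm^F(U_1,U_2)U=\inner U{U_1}AU_2-\inner U{U_2}AU_1 .
\]
Taking $U_2=U\perp U_1$ and pairing with $U$ shows that $A=-\sigma g_F$ for a
function $\sigma$. The same identity then shows that $\Rm^F$ has the form of
constant curvature $\sigma$. Hence $-\sigma=(k-2)\sigma-\mu$, that is,
$\sigma=\varepsilon$. This includes the case $k=2$.

\emph{Step 3. The global product.}
The local projections to $\Mspace^{k-1}_\varepsilon$ are unique up to isometry
of the target. They therefore continue to a submersion
$\Theta:\widetilde M\to\Mspace^{k-1}_\varepsilon$. The pair fields are
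complete and vanish on $Z$, so their lifts are complete. Their flows act
transitively and isometrically on each vertical leaf, which is thus complete.
It follows that $\Theta$ restricts to a covering, hence a diffeomorphism, on
each vertical leaf. So $\mathcal E$ is a complete flat connection for
$\Theta$, and it identifies $\widetilde M$ with
$B\times\Mspace^{k-1}_\varepsilon$, where $B$ is a fiber of $\Theta$. Step~2
and a dimension count give the metric and the lift of $W$.

The second fundamental form of $\partial B\times\Mspace^{k-1}_\varepsilon$ is
$h_{\partial B}+ww_\nu g_F$, and $u_\nu=(w_\nu/w)u$. The boundary equation is
therefore $h_{\partial B}=(w_\nu/w)g_{\partial B}$, which says that
$\partial B$ is totally geodesic for $w^{-2}g_B$.

Conversely, assume \eqref{eq:base}. For $u\in w\mathcal H^{k-1}_\varepsilon$,
the formulas of Step~2 give $\Hess u=u(\Ric-n\kappa g)$ and
$\Delta u=-n\kappa u$. Hence $L^*u=0$, and the boundary equation was just
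checked.
\end{proof}

\begin{proposition}\label{prop:mass}
Let $M^n$, $n\ge3$, be complete and connected, with nonconstant curvature and
$\dim\ker\Phi^*\ge n-1$. Then
$M=(B\times_r\Mspace^{n-2}_\varepsilon)/\Gamma$ with $\Gamma$ admissible. Here
$B$ is a complete simply connected surface, $\partial B$ is geodesic for
$r^{-2}g_B$, and, for some $m\ne0$,
\begin{equation}\label{eq:surface}
 |Dr|^2=V(r),\qquad \Hess_Br=\tfrac12V'(r)g_B,\qquad K_B=-\tfrac12V''(r).
\end{equation}
The norm of the trace-free Ricci tensor is a positive constant times $r^{-n}$.
Conversely, every such quotient is complete, has nonconstant curvature, and
satisfies $\dim\ker\Phi^*=n-1$.
\end{proposition}

\begin{proof}
Apply Proposition~\ref{prop:warped} with $k=n-1$, and write $r=w$. Since $B$
is a surface, \eqref{eq:base} gives $\Hess_Br=fg_B$, where
\[
 (n-1)f=r(K_B-n\kappa),\qquad
 2rf+(n-2)(|Dr|^2-\varepsilon)+n\kappa r^2=0 .
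\]
As $d|Dr|^2=2f\,dr$, the function $r^{n-2}(|Dr|^2-\varepsilon+\kappa r^2)$ is
constant. Call it $-2m$. Solving for $f$ and $K_B$ gives \eqref{eq:surface}.
The curvature operator is diagonal, and its values on horizontal, mixed, and
vertical planes are
\begin{equation}\label{eq:sectional}
 \kappa+(n-1)(n-2)mr^{-n},\qquad \kappa-(n-2)mr^{-n},\qquad \kappa+2mr^{-n}.
\end{equation}
Since $M\setminus Z$ is dense, $m\ne0$. The horizontal and vertical Ricci
eigenvalues differ by $nmr^{-n}$, which proves the assertion about the Ricci
tensor. In particular, $r$ descends to $M\setminus Z$, and $1/r$ is bounded
near every point of $M$. The same is then true of $|\eta|^2=V(r)/r^2$.

Suppose that $p\in Z$. Choose $u\in W$ and a unit-speed geodesic $c$ from $p$
into the interior with $(u\circ c)'(0)\ne0$. Along $c$, all elements of $W$
solve the same linear second-order equation and vanish at $0$, so they are
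proportional. Hence $\dot c(t)$ is orthogonal to the pair fields, and
\[
 \inner\eta{\dot c}=(u\circ c)'/(u\circ c)\longrightarrow\infty
 \qquad\text{as }t\downarrow0 .
\]
This is a contradiction. Thus $Z=\varnothing$, and $B$ is complete.

A deck transformation preserves both foliations, the function $r$, and every
element of $r\mathcal H^{n-2}_\varepsilon$. It is therefore a product of an
element of $\Isom(B,r)$ and a fiber isometry fixing every element of
$\mathcal H^{n-2}_\varepsilon$. These functions separate points unless
$(n,\varepsilon)=(3,1)$, when they are spanned by $\cos\theta$ and
$\sin\theta$. So the deck group is admissible.

Conversely, a warped product of complete factors is complete,
\eqref{eq:surface} implies \eqref{eq:base}, and an admissible group fixes the
$n-1$ resulting potentials. The curvature is nonconstant by
\eqref{eq:sectional}, so $\dim\ker L^*<n$.
\end{proof}

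\section{Boundary curves and their periods}\label{sec:curves}

Consider a surface satisfying \eqref{eq:surface} with $m\ne0$, such as $P$ or
$\Disk_\pm$. A unit-speed curve $c$ with unit normal $\nu$ is a geodesic of
$r^{-2}g_B$, up to parametrization, exactly when
$D_{\dot c}\nu=\lambda\dot c$ with $\lambda=r_\nu/r$. Since $\Hess_Br$ is pure
trace, differentiating $r_\nu=\lambda r$ shows that $\lambda$ is constant.
Hence
\begin{equation}\label{eq:newton}
 \ddot r=\tfrac12V'(r)-\lambda^2r,\qquad \dot r^2=V(r)-\lambda^2r^2 .
\end{equation}
In $P$ we also have $V|\dot\tau|=|\lambda|r$, and by uniqueness these
equations characterize the geodesics. For a profile we choose $\nu$ so that
$\lambda>0$. Put
\[
 x=1/r,\qquad x_0=1/r_0,\qquad
 \Pi(x)=V(r)/r^2=-\kappa+\varepsilon x^2-2mx^n .
\]
Along a nonconstant profile,
\begin{equation}\label{eq:dtau}
 |d\tau|=\frac{\lambda\,|dx|}{\Pi\sqrt{\Pi-\lambda^2}} .
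\end{equation}

These are Riemannian analogues of the photon surface equations in \cite{CG}.
They also govern Euclidean domain walls \cite{CCG,GS}, and the requirement
that the period of the wall divide $\beta_-$ appears in \cite{CCG}. For $n=3$
and $\kappa=0$, the disk $\{r\le r_0\}$ corresponds to the known region with
umbilic boundary in the Riemannian Schwarzschild metric \cite{Anderson}.

\begin{lemma}\label{lem:profiles}
If $m<0$ and \eqref{eq:newton} has a positive solution on $\R$, then
$\varepsilon=-1$, $\kappa<0$, and the solution satisfies $r\ge r_0$. For these
parameters, and for $m>0$, the profiles are as follows, up to
$\tau\mapsto\pm\tau+\mathrm{const}$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\varepsilon m>0$ and $V(r_0)>0$, the constant $r_0$, with
$\lambda^2=\Pi(x_0)$.
\item If $m>0$ and $\varepsilon=1$, one nonconstant periodic profile for each
$\lambda$ with $\max(0,-\kappa)<\lambda^2<\Pi(x_0)$.
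\item If $\kappa<0$, one \emph{arc} for each $\lambda$ with
$0<\lambda^2<-\kappa$, subject to $\lambda^2>\Pi(x_0)$ when $m<0$. Its
interval is bounded, and $\rho\to\infty$ at both ends.
\item If $m>0$, $\varepsilon=1$, and $\kappa<0$, one profile with
$\lambda^2=-\kappa$. Its interval is $\R$, and $\rho\to\infty$ at both ends.
\item If $m<0$ and $V(r_0)>0$, one strictly monotone profile with
$\lambda^2=\Pi(x_0)$. Its interval is a half-line, and $\rho$ tends to
$\infty$ at the finite end and to $r_0$ at the other.
\end{enumerate}
\end{lemma}

\begin{proof}
On $(0,\infty)$, the function $\Pi$ has a critical point only if
$\varepsilon m>0$. That point is $x_0$, a nondegenerate maximum if $m>0$ and a
nondegenerate minimum if $m<0$. Constant solutions of \eqref{eq:newton}
correspond to double zeros of $\Pi-\lambda^2$. Any other solution sweeps out a
component of $\{\Pi>\lambda^2\}$. It turns at a simple zero, and it needs
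infinite time to reach a double zero or $r=\infty$.

If $m<0$, a solution in the component containing large $x$ reaches $r=0$ in
finite time. A solution on $\R$ therefore requires $\varepsilon=-1$,
$\Pi(x_0)\le\lambda^2<\Pi(0)=-\kappa$, and $x\le x_0$.

The list now follows by inspecting the components. For the intervals, note
that \eqref{eq:dtau} is integrable at a simple zero of $\Pi-\lambda^2$, and at
$x=0$ if $\lambda^2<-\kappa$. It is not integrable at a double zero, including
$x=0$ in case (d).
\end{proof}

Let $T(\lambda)$ be the least period in (b), and let $\omega(\lambda)=|J_\rho|$
be the width of the arc in (c).

\begin{proposition}\label{prop:period}
The periods and widths have the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let $m>0$, $\varepsilon=1$, and $V(r_0)>0$. Then
\[
 T(\lambda)>T_0:=\frac{2\pi r_0}{\sqrt{(n-2)V(r_0)}}>\beta_- .
\]
If also $\kappa>0$, then $\beta_+>\beta_-$, and $T$ is strictly decreasing
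with image $\bigl(T_0,\tfrac12(\beta_-+\beta_+)\bigr)$.
\item If $m>0$ and $\kappa<0$, then $\omega$ is strictly increasing and
$\omega>\beta_-/2$.
\item If $m<0$, then $\omega$ is strictly decreasing with image
$(\pi/\sqrt{-\kappa},\beta_-/2)$, where $\beta_-=\infty$ when $V(r_0)\ge0$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1. A substitution.}
Write $\Pi=a^2-G$ and $G=y^2$ as follows. If $\varepsilon=1$, take
$a=\sqrt{\Pi(x_0)}$ and $y=\operatorname{sgn}(x-x_0)\sqrt G$. If
$\varepsilon\le0$, take $a=\sqrt{-\kappa}$ and $y=\sqrt G$, and restrict to
$x<x_0$ when $m<0$. In each case $y$ is a smooth function of $x>0$ with
positive derivative. Put $\xi(y)=dx/dy=2y/G'(x)$. Since $|V'(r)|=|\Pi'(x)|$ at
a zero of $V$, we have
\begin{equation}\label{eq:beta}
 \beta_-=\frac{2\pi}a\,\xi(a),\qquad \beta_+=\frac{2\pi}a\,\xi(-a)
\end{equation}
whenever the corresponding simple zeros exist. Set
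\[
 t=\frac{\sqrt{a^2-\lambda^2}}\lambda,\qquad
 y=Y_t(\varphi)=\frac{at\sin\varphi}{\sqrt{1+t^2\sin^2\varphi}} .
\]
Then $\Pi=a^2/(1+t^2\sin^2\varphi)$ and $\lambda^2=a^2/(1+t^2)$, so
\eqref{eq:dtau} becomes
\begin{equation}\label{eq:average}
 |d\tau|=a^{-1}\xi\bigl(Y_t(\varphi)\bigr)\,|d\varphi| .
\end{equation}
The turning points are at $\varphi=\pm\pi/2$. The parameter $t$ decreases with
$\lambda$. For $0<\varphi\le\pi/2$, the value $Y_t(\varphi)$ increases from
$0$ to $a$ as $t$ increases from $0$ to $\infty$.

\emph{Step 2. Monotonicity of $\xi$.}
With $N=(G')^2-2GG''$ we have
\[
 \frac{d\xi}{dy}=\frac{2N}{(G')^3},\qquad N'=-2GG''',\qquad
 G'''=2n(n-1)(n-2)m\,x^{n-3}.
\]
The function $N$ vanishes where $y=0$, that is, at $x_0$ if $\varepsilon=1$
and at $0$ otherwise. Hence $N$ has the sign of $-my$, while $G'$ has the sign
of $y$. So $\xi$ is strictly decreasing if $m>0$ and strictly increasing if
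$m<0$.

\emph{Step 3. Convexity of $\xi$ for $m>0$ and $\varepsilon=1$.}
The quantities used in this step are those of the period criteria of Chicone
\cite{Chicone} and Schaaf \cite{Schaaf}. We have
\[
 \frac{d^2\xi}{dy^2}=\frac{2\xi S}{(G')^4},\qquad S=-2GG'G'''-3NG'' .
\]
The function $G''$ is increasing, and $G''(x_0)=2(n-2)$. Where $G''\le0$ we
thus have $x<x_0$, $G'<0$, and $N>0$, so $S>0$. On the interval $\{G''>0\}$,
the identity $S'=-5NG'''-2GG'G''''$ gives
\[
 \bigl(S(G'')^{-5/3}\bigr)'
 =\tfrac23\,GG'(G'')^{-8/3}\bigl(5(G''')^2-3G''G''''\bigr).
\]
The last factor is positive, because $G''<xG'''/(n-2)$ and
$G''''=(n-3)G'''/x$. The derivative therefore has the sign of $x-x_0$. As
$S(x_0)=0$, we get $S>0$ for $x\ne x_0$. So $\xi$ is strictly convex.

\emph{Step 4. Conclusion.}
In case (i), \eqref{eq:average} gives
\[
 T=\frac2a\int_0^{\pi/2}\bigl(\xi(Y_t)+\xi(-Y_t)\bigr)\,d\varphi .
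\]
By Step~3 this is strictly increasing in $t$. As $t\to0$ it tends to
$2\pi\xi(0)/a=T_0$, since $\xi(0)=(n-2)^{-1/2}$. Step~2 and \eqref{eq:beta}
give $\beta_-<T_0$, and $T_0<\beta_+$ if $\kappa>0$. For $\kappa>0$ every
$t>0$ occurs, and the limit as $t\to\infty$ is $\frac12(\beta_-+\beta_+)$.

For an arc with $\varepsilon\le0$,
\begin{equation}\label{eq:width}
 \omega=\frac2a\int_0^{\pi/2}\xi(Y_t)\,d\varphi .
\end{equation}
For $\varepsilon=1$ one must add twice the integral of \eqref{eq:dtau} over
$(0,x_0)$, which is positive and increasing in $\lambda$. If $m>0$, Step~2
shows that \eqref{eq:width} is strictly increasing in $\lambda$ and exceeds
$\pi\xi(a)/a=\beta_-/2$. This proves (ii).

If $m<0$, then \eqref{eq:width} is strictly decreasing in $\lambda$. It tends
to $\pi/a$ as $t\to0$, since $\xi(0)=1$. If $V(r_0)<0$, it tends to
$\beta_-/2$ as $t\to\infty$. If $V(r_0)=0$, it tends to $\infty$, because
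$\xi(y)\to\infty$ as $y\to a$. If $V(r_0)>0$, then by monotone convergence its
limit as $\lambda^2\downarrow\Pi(x_0)$ is twice the length of the interval in
Lemma~\ref{lem:profiles}(e), which is infinite.
\end{proof}

\begin{corollary}\label{cor:closing}
No nonconstant profile has period $\beta_-$. For $\kappa>0$, the nonconstant
profiles with period $\beta_+$ are, up to translation, one profile $\rho_q$ of
least period $\beta_+/q$ for each integer $q$ satisfying \eqref{eq:q}.
\end{corollary}

\begin{proof}
The first assertion follows from $T>\beta_-$. Since $\beta_-<\beta_+$, a
positive integer $q$ satisfies $T_0<\beta_+/q<\frac12(\beta_-+\beta_+)$
exactly when $2\le q<\beta_+/T_0=q_*$.
\end{proof}

For fixed $m$, the function $\xi$ does not depend on $\kappa$, and
$q_*=\xi(-a)/\xi(0)$. This tends to $1$ as $V(r_0)\to0$. It tends to $\infty$
as $\kappa\downarrow0$, because then $r_+\to\infty$ and $G'(1/r_+)\to0$. So
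$q_*$ takes every value in $(1,\infty)$.

\begin{lemma}\label{lem:nesting}
Let $\rho_1,\rho_2$ be profiles with intervals $J_1\subseteq J_2$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $m>0$, the inequality $\rho_1>\rho_2$ cannot hold on all of $J_1$.
\item If $m<0$, then $\rho_1=\rho_2$ when $J_1=J_2$, and $\rho_1>\rho_2$ on
$J_1$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that $\rho_1>\rho_2$ on $J_1$. Each profile attains its minimum,
which is the least solution $r$ of $\Pi(1/r)=\lambda^2$. This solution is
strictly increasing in $\lambda$, so $\lambda_1>\lambda_2$. If $\rho_2$ is an
arc, so is $\rho_1$, and this contradicts
Proposition~\ref{prop:period}(ii). Otherwise
$\lambda_1^2>\lambda_2^2\ge-\kappa$. Then $\rho_1$ is periodic or constant,
$J_1=\R$, and $\max\rho_1<\sup\rho_2$, again a contradiction.

(ii) By Lemma~\ref{lem:profiles} and Proposition~\ref{prop:period}(iii), a
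profile is determined by its interval. Let $J_1\ne J_2$. If
$\rho_2\equiv r_0$, the claim is clear. Otherwise $\lambda_1\ge\lambda_2$, and
\[
 \operatorname{dist}(\tau,\partial J_i)
 =\int_0^{1/\rho_i(\tau)}\frac{\lambda_i\,dx}{\Pi\sqrt{\Pi-\lambda_i^2}}
 \qquad(\tau\in J_1,\ i=1,2).
\]
The integrand is strictly increasing in $\lambda_i$, and the left side for
$i=1$ is at most that for $i=2$. If $\lambda_1=\lambda_2$, both intervals are
half-lines and the latter inequality is strict. In either case
$1/\rho_1<1/\rho_2$.
\end{proof}

\section{Classification with nonconstant curvature}\label{sec:global}

Let $(B,r)$ be as in Proposition~\ref{prop:mass}, with
$\partial B\ne\varnothing$. Each boundary component is complete, so it gives a
positive solution of \eqref{eq:newton} on $\R$. Lemma~\ref{lem:profiles}
therefore applies. On $\partial B$ we use the outward normal, so $\lambda$ may
have either sign.

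A \emph{meridian} is a maximal integral curve of $Dr/|Dr|$ in
$B^\circ=\{Dr\ne0\}$. By \eqref{eq:surface}, meridians are geodesics. A
boundary component with $\lambda\ne0$ lies in $B^\circ$ and is transverse to
the meridians. A component with $\lambda=0$ is a geodesic made of meridians
and critical points.

\begin{lemma}\label{lem:embedding}
If $r$ is nonconstant, one of the following holds.
\begin{enumerate}[label=\textup{(\alph*)}]
\item There is exactly one critical point $o$, every meridian issues from $o$,
and $B$ embeds in $\Disk_\pm$ with $o$ at the center. The range of $\tau$ is
the full circle if $o$ is interior, and a closed half-circle otherwise.
\item There is no critical point, and $B$ embeds in $P$ so that distinct
meridians have distinct values of $\tau$.
\end{enumerate}
The embeddings are isometric and preserve $r$. In each direction, a meridian
converges to $o$, or ends on a boundary component with $\lambda\ne0$, or has
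infinite length. In the last case $r$ tends to $\infty$ or to a double zero of
$V$.
\end{lemma}

\begin{proof}
Along any curve, $(r,Dr)$ solves a first-order system, by \eqref{eq:surface}.
If $r$ took a value at which $V=V'=0$, uniqueness would make $r$ constant. So
the critical points are nondegenerate, and $B^\circ$ is connected. Thus
$r(B^\circ)$ lies in one component of $\{V>0\}$. This component is $I$: it is
the only one if $m>0$, and $r\ge r_0$ on $\partial B$ if $m<0$. The assertions
about the ends of meridians follow from completeness and $|Dr|=\sqrt V$.

By \eqref{eq:surface}, $Dr/V(r)$ is divergence free. Hence ${*dr}/V(r)$ is a
closed form on $B^\circ$. Its local primitives $\tau$ are constant on
meridians and satisfy $g_B=V^{-1}dr^2+Vd\tau^2$.

Let $\mathcal L$ be the space of meridians. The projection
$B^\circ\to\mathcal L$ is open, and the functions $\tau$ give charts on
$\mathcal L$, which are half-open at boundary meridians. We claim that
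$\mathcal L$ is Hausdorff. Let $p_j\to p$ and $p_j'\to p'$ in $B^\circ$, with
$p_j$ and $p_j'$ on one meridian. The segment between them has length
$|\int_{r(p_j)}^{r(p'_j)}V^{-1/2}dr|$, which is bounded, and on it $r$ stays
in a fixed compact subset of $I$. Closed bounded subsets of $B$ are compact,
so a subsequence of these segments converges to a meridian segment from $p$ to
$p'$. The equivalence relation is therefore closed, which proves the claim.
Thus $\mathcal L$ is a connected one-manifold, possibly with boundary.

If there is no critical point, $\tau$ is globally defined because $B$ is
simply connected. It is locally injective on $\mathcal L$, hence injective.
Since $r$ is strictly monotone on meridians, $(r,\tau)$ is the embedding in
(b).

Now let $o$ be a critical point, so that $r(o)=r_\pm$ is a simple zero of $V$.
If $o\in\partial B$, then $\lambda=0$ there and the boundary is geodesic.
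Along each geodesic from $o$ we have $r''=V'(r)/2$ and $r'(0)=0$. Near $o$,
therefore, $r$ is a function of the distance to $o$, the radial geodesics are
meridians, and $2\pi\tau/\beta_\pm$ is the polar angle. The meridians issuing
from $o$ form an open and compact subset of $\mathcal L$, so they are all of
$\mathcal L$. With the length element $|d\tau|$, the space $\mathcal L$ is
then a circle of length $\beta_\pm$ or an interval of length $\beta_\pm/2$.

A second critical point would lie at the other end of every meridian, and the
same argument would give $\beta_-=\beta_+$. But $r_+<\infty$ only when $m>0$,
$\varepsilon=1$, and $\kappa>0$, and then $\beta_-<\beta_+$ by
Proposition~\ref{prop:period}(i). So $o$ is unique, and polar coordinates give
the embedding in (a).
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
By Proposition~\ref{prop:mass}, it remains to determine $(B,r)$.

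\smallskip\noindent\emph{Case 1: $r$ is constant.}
Then $V(r)=V'(r)=0$. Hence $\varepsilon m>0$, $r=r_0$, and
$K_B=n\kappa=\varepsilon(n-2)r_0^{-2}$, and $\partial B$ is geodesic. If
$m>0$, the double of $B$ is a complete orientable surface of constant positive
curvature, so $B$ is a hemisphere. This is (i).

\smallskip\noindent\emph{Case 2: Lemma~\ref{lem:embedding}\textup{(a)} holds.}
A boundary component with $\lambda=0$ passes through $o$. Every other
component is the image of a whole profile, and each meridian contains at most
one point of these components. If such a profile has $|J_\rho|>\beta_\pm$, the
component returns to the same meridian and so closes up. Thus each profile
either has period $\beta_\pm$ or is an arc with $|J_\rho|\le\beta_\pm$.

Suppose that some profile has period $\beta_\pm$. Then $B$ is the disk that it
bounds. For $m<0$, a periodic profile is constant and requires $V(r_0)>0$,
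whereas a center requires $V(r_0)<0$. So $m>0$ and $\varepsilon=1$, and
Corollary~\ref{cor:closing} gives (ii).

Suppose that no profile has period $\beta_\pm$. If $\kappa>0$, there would be
neither arcs nor infinite meridians, which is impossible. So $\kappa\le0$ and
$r(o)=r_-$. Hence $B$ is obtained from $\Disk_-$, or from a half of it, by
removing the regions $A_{\rho_j}$ above arcs with disjoint intervals. If
$m<0$, this is a case of (iv). If $m>0$, every arc has width greater than
$\beta_-/2$. A half then contains no arc, and the full disk contains at most
one. This gives the last two models in (iii).

\smallskip\noindent\emph{Case 3: Lemma~\ref{lem:embedding}\textup{(b)} holds.}
Let $J$ be the range of $\tau$. Components with $\lambda<0$ are profiles that
bound $B$ from below. Those with $\lambda>0$ are profiles $\rho_j$ that bound
it from above, and their intervals are pairwise disjoint.

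Suppose that there is a lower profile $\rho$. Then $J=J_\rho$. Otherwise a
finite endpoint of $J_\rho$ would be the $\tau$-coordinate of a point of $B$.
Since $\rho\to\infty$ at that endpoint, some nearby points of $B$ would lie
below the graph of $\rho$, which is impossible. Hence
$B=\overline{A_\rho}\setminus\bigcup_jA_{\rho_j}$, with $\rho_j>\rho$ on
$J_{\rho_j}$. If $m>0$, there is no $\rho_j$, by Lemma~\ref{lem:nesting}(i).
The meridians then extend to $r=\infty$, so $\kappa\le0$ and we obtain the
first model in (iii). If $m<0$, then $J_{\rho_j}\ne J_\rho$ by
Lemma~\ref{lem:nesting}(ii), and we obtain a model in (iv).

Suppose that there is no lower profile. Every meridian is then infinitely long
in the downward direction, so $r_-$ is a double zero of $V$. Thus $m<0$,
$V(r_0)=0$, and $B=(I\times J)\setminus\bigcup_jA_{\rho_j}$, where the
$\rho_j$ are arcs. Let $\tau_0$ be a finite endpoint of $J$. The widths of the
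arcs are bounded below, so only finitely many of their intervals come near
$\tau_0$. For $r_1$ close to $r_-$, the surface $B$ therefore contains a
segment of $\{r=r_1\}$ approaching $\tau=\tau_0$. This segment has finite
length, so $\tau_0\in J$ by completeness. Hence $J$ is closed, which gives the
last model in (iv).

\smallskip\noindent\emph{The converse.}
Each listed surface is simply connected and satisfies \eqref{eq:surface}, and
its boundary curves are geodesics of $r^{-2}g_B$. They are embedded and
disjoint, by Corollary~\ref{cor:closing}, Lemma~\ref{lem:nesting}(ii), and the
conditions on the intervals. They are locally finite by
Proposition~\ref{prop:period}(iii). The surfaces in (ii) are compact. Those in
(iii) and (iv) are closed in $P$ or $\Disk_-$. Away from the center, the only
endpoints of $I$ that they approach are $\infty$ and a double zero of $V$,
both of which are at infinite distance. So they are complete, and
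Proposition~\ref{prop:mass} applies.
\end{proof}

\begin{remark}
In cases (ii)--(iv), every element of $\Isom(B,r)$ has the form
$\tau\mapsto\pm\tau+\mathrm{const}$. It has a fixed point if $B$ contains a
center or if the sign is negative. Hence, unless $(n,\varepsilon)=(3,1)$, an
admissible group is trivial or is generated by one translation of a domain in
$P$.
\end{remark}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor:connected}}]
Suppose that the curvature is not constant. Every model in
Theorem~\ref{thm:main} with $m>0$ has connected boundary. Hence $m<0$,
$\kappa<0$, and $M=(B/\Gamma)\times_r\Mspace^{n-2}_{-1}$. The scalar curvature
is then negative, and every boundary component is noncompact.
\end{proof}

\section{Constant curvature and the compact classification}
\label{sec:constant}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:constant}}]
Conditions (i) and (ii) imply that $W$ descends to a subspace of
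$\ker\Phi^*$. Conversely, let $\dim\ker\Phi^*\ge k$, so that the boundary is
totally umbilic. Let $\delta:\widetilde M\to\Mspace^n_\kappa$ be a developing
map of the universal cover. Each component of $\partial\widetilde M$ is
complete, so it covers a complete connected umbilic hypersurface $\Sigma_j$.
Since $n\ge3$, this hypersurface is simply connected and the covering is an
isometry.

Near that component, $\delta$ takes values on one side of $\Sigma_j$. Attach
to the component the closed region on the other side, which we call a
\emph{cap}. Doing this for every $j$ gives a connected manifold $\widehat M$
without boundary and a local isometry $\delta:\widehat M\to\Mspace^n_\kappa$.

We claim that $\widehat M$ is complete. Let $s_\kappa$ solve
$s''+\kappa s=0$ with $s(0)=0$ and $s'(0)=1$. The intrinsic distance $d_j$ and
the ambient distance $d$ between two points of $\Sigma_j$ satisfy
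$s_{\kappa+\lambda_j^2}(d_j/2)=s_\kappa(d/2)$, since both sides are half the
chord in the standard model. The left side is at least $d_j/\pi$. Thus
$d_j\le Cd$ whenever $d\le1$, with $C\ge1$ depending only on $\kappa$.

Let a curve in $\widehat M$ of length $L\le1$ join two points of
$\widetilde M$. It meets finitely many caps. For each of them in turn, replace
the part between the first and last visit by a boundary geodesic. This gives a
curve in $\widetilde M$ of length at most $CL$. Now a curve
$[0,1)\to\widehat M$ of finite length either eventually stays in one cap, or
meets $\widetilde M$ at a sequence of times tending to $1$. In the second case
these points are Cauchy in $\widetilde M$. In both cases the curve converges,
which proves the claim.

It follows that $\delta$ is a covering, hence an isometry, and we put
$\Omega=\delta(\widetilde M)$. Deck transformations extend to isometries of
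$\Mspace^n_\kappa$, and lifted potentials extend to elements of
$\mathcal H^n_\kappa$. This gives (i) and (ii).
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:compact}}]
The elements of $\mathcal H^n_\kappa$ vanishing on a geodesic form a space of
dimension $n-1$. Together with Theorem~\ref{thm:main}, this shows that all the
listed manifolds have $\dim\ker\Phi^*\ge n-1$. Conversely, let $M$ be compact
with $\dim\ker\Phi^*\ge n-1$.

Suppose that the curvature is not constant. Then $\varepsilon=1$, since
otherwise $M$ has a noncompact factor. So $m>0$. As $r$ is bounded, $B$ is the
hemisphere or a disk in Theorem~\ref{thm:main}(ii). Every element of
$\Isom(B,r)$ fixes the center of $B$. Hence $\Gamma$ is trivial if $n\ge4$. If
$n=3$, it projects injectively to $2\pi\Z$, and it is nontrivial by
compactness. This gives (ii) and (iii).

Suppose that the curvature is constant, and write $M=\Omega/\Gamma$ with
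$\dim W=n-1$. By \eqref{eq:static}, the restriction $\phi$ of a potential to a
boundary component satisfies
$\Hess_{\hat g}\phi=-(\kappa+\lambda^2)\phi\hat g$. If $\kappa+\lambda^2\le0$,
compactness would force $\phi$ to be constant. This is impossible, because
restriction is injective and $n-1\ge2$. So every $\Sigma_j$ is a geodesic
sphere. The centers lie in the common zero set $Z$ of $W$, which is therefore
nonempty and is a complete geodesic.

It remains to show that $\Gamma$ is trivial. Along $Z$, the gradients of the
elements of $W$ are parallel and span the normal bundle. A nontrivial
$\gamma\in\Gamma$ is therefore a translation along $Z$ or a reflection in a
hyperplane perpendicular to $Z$.

If $\gamma$ is a reflection, or if $\kappa>0$, its fixed set is nonempty and
connected, because $n\ge3$. This set misses $\Omega$, so it lies in the
interior of one cap, and $\gamma$ preserves that cap. For a reflection, the
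boundary sphere of the cap would then meet the mirror. For a translation with
$\kappa>0$, the center of the cap would be a fixed point on $Z$. Both are
impossible.

If $\gamma$ is a translation and $\kappa\le0$, then $\Omega$ is unbounded, so
every cap is a ball. The radii are bounded because $\partial M$ has finitely
many components. The distance to $Z$ is then unbounded on $\Omega$, although
it descends to the compact manifold $M$. This contradiction gives (i).
\end{proof}

\section{Sharpness of the dimension hypothesis}\label{sec:sharp}

We use the theorem of Graham and Lee \cite{GL}, in the form given in
\cite[Theorem~A]{Lee}. Let $n\ge3$, and let $\bar g$ be a smooth metric on
$\Sph^n$ sufficiently close to the round metric. Then the open unit ball in
$\R^{n+1}$ carries a complete metric $g_E$ with $\Ric=-ng_E$ such that
$(1-|\cdot|^2)^2g_E$ extends to a $C^2$ metric on the closed ball, inducing a
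boundary metric conformal to $\bar g$. In particular, the sectional curvatures
of $g_E$ tend to $-1$ at infinity.

In that construction, $g_E$ is the locally unique solution, given by the
inverse function theorem, of a natural gauge-fixed equation relative to a
background extension of $\bar g$. With a radial extension and a radial cutoff,
every step commutes with $\mathrm O(n+1)$. Hence $g_E$ is invariant under each
element of $\mathrm O(n+1)$ that preserves $\bar g$.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:sharp}}]
\emph{Step 1. The construction.}
Use coordinates $(z,y)\in\R^2\times\R^{n-1}$. On $\Sph^n\setminus\{y=0\}$ we
have $|y|^{-2}g_{\Sph^n}=\chi_0+g_{\Sph^{n-2}}$, where $X=\{|z|<1\}$. We may
assume that the given reflection is $z_1\mapsto-z_1$. The metric
\[
 \bar g=|y|^2(\chi+g_{\Sph^{n-2}})
\]
is round near $\{y=0\}$, so it is smooth on $\Sph^n$. It is invariant under
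the reflection and under $\mathrm O(n-1)$ acting on $y$. Let $g_E$ be its
invariant Einstein filling.

On $\{y\ne0\}$, the isotropy group $\mathrm O(n-2)$ acts on the orbit
directions irreducibly and without nonzero fixed vectors. Therefore
\[
 g_E=g_B+w^2g_{\Sph^{n-2}},\qquad B=\{(z,s):|z|^2+s^2<1,\ s>0\},
\]
where $s=|y|$. The Einstein equation for this warped product is exactly
\eqref{eq:base} with $k=n-2$, $\kappa=-1$, and $\varepsilon=1$.

The hypersurface $\widehat M=\{y_{n-1}=0\}$ is the fixed set of an isometry.
It is thus complete and totally geodesic, and it is diffeomorphic to $\R^n$.
Away from $\{y=0\}$ it equals $B\times_w\Sph^{n-3}$. The functions
\[
 u_i=w\,y_i/|y|,\qquad 1\le i\le n-2,
\]
are smooth on $\widehat M$, because they are the normal components of the
rotation fields $y_i\partial_{y_{n-1}}-y_{n-1}\partial_{y_i}$. They are static
potentials by Proposition~\ref{prop:warped} and continuity. (For $n=3$,
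\eqref{eq:base} says directly that $w$ is a static potential on $B$.) Let $W$
be their span, and put $M_\chi=\widehat M\cap\{z_1\ge0\}$. The boundary of
$M_\chi$ is totally geodesic and the $u_i$ are even in $z_1$, so
$W\subset\ker\Phi^*$ on $M_\chi$.

\emph{Step 2. The pair $(\widehat M,W)$ determines $\chi$.}
The space $W$ determines the distribution $\mathcal E$ and the field $\eta$ of
Proposition~\ref{prop:warped}, where $\mathcal E=0$ if $n=3$. The horizontal
leaves are copies of $B$, and $\eta=D\log w$. So $(B,w^{-2}g_B)$ is determined
up to homothety.

The metric $w^{-2}g_E=w^{-2}g_B+g_{\Sph^{n-2}}$ is uniformly comparable to
$|y|^{-2}$ times the Euclidean metric. It extends continuously to
$\Sph^n\setminus\{y=0\}$, where it induces a metric conformal to
$\chi+g_{\Sph^{n-2}}$. The conformal factor is $1$, since the sphere factors
agree. Thus the metric completion of $(B,w^{-2}g_B)$ adds exactly a copy of
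$X$, and the induced length metric on this copy is that of $\chi$. This
determines $\chi$ up to homothety. The scale is fixed because $\chi$ has
curvature $-1$ outside a compact set.

\emph{Step 3. There are no other potentials.}
Suppose that $\dim\ker L^*\ge n-1$ on $\widehat M$. If the curvature is
nonconstant, Proposition~\ref{prop:mass} gives
$\widehat M=B'\times_r\Mspace^{n-2}_{\varepsilon'}$. The fiber is noncompact
because $\widehat M$ is contractible. The trace-free Ricci tensor has constant
nonzero norm along each fiber, but it tends to zero at infinity. This is a
contradiction.

So $\widehat M$ is hyperbolic space. There, all $(n-2)$-dimensional spaces of
potentials with a common zero are congruent. Hence $(\widehat M,W)$ is the
pair obtained from $\chi_0$, and Step~2 shows that $\chi$ is hyperbolic,
contrary to our assumption. Therefore $\ker L^*=W$ on $\widehat M$.

A boundary static potential on $M_\chi$ has $u_\nu=0$. Its even extension is a
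$C^2$ solution of the Hessian equation in \eqref{eq:static}, and so it is
smooth. Thus $\ker\Phi^*=W$ has dimension $n-2$.

\emph{Step 4. Local isometries.}
Einstein metrics are real analytic \cite[Theorem~5.26]{Besse}, and so is the
totally geodesic hypersurface $\widehat M$. An isometry between connected open
subsets of complete simply connected analytic manifolds extends to a global
isometry \cite[Chapter~VI, Corollary~6.4]{KN}. If $M_\chi$ and $M_{\chi'}$
have isometric open subsets, the corresponding manifolds $\widehat M$ are
therefore isometric. By Step~3 the isometry matches the spaces $W$, and by
Step~2 the metrics $\chi$ and $\chi'$ are isometric.
\end{proof}

\begin{example}\label{ex:cone}
For $n\ge4$, equip $M=[1,2]\times\Sph^2\times\Sph^{n-3}$ with
\[
 g=dt^2+\frac{t^2}{n-1}\bigl(g_{\Sph^2}+(n-3)g_{\Sph^{n-3}}\bigr).
\]
On $B=[1,2]\times\Sph^2$, put $w=t\sqrt{(n-3)/(n-1)}$. Then
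\[
 \Hess_Bw=wt^{-2}(g_B-dt^2),\qquad \Ric_B=(n-2)t^{-2}(g_B-dt^2).
\]
So \eqref{eq:base} holds with $k=n-2$, $\kappa=0$, and $\varepsilon=1$. The
metric $w^{-2}g_B$ is a product cylinder with totally geodesic boundary. Hence
$\dim\ker\Phi^*\ge n-2$. The manifold is compact and has two boundary
components. Its radial planes are flat, while the planes tangent to $\Sph^2$
are not. By Corollary~\ref{cor:connected}, the kernel has dimension exactly
$n-2$.

For $n=3$, the same properties hold for the familiar region between the two
spheres $r=3m$ in the two-ended Schwarzschild manifold of mass $m>0$, with the
potential $\pm\sqrt{1-2m/r}$; compare \cite{CN}. Thus $n-1$ cannot be replaced
by $n-2$ in Corollary~\ref{cor:connected} for any $n\ge3$.
\end{example}

\begin{thebibliography}{99}

\bibitem{Anderson}
M.~T. Anderson, \emph{Extension of symmetries on Einstein manifolds with
boundary}, Selecta Math. \textbf{16} (2010); arXiv:0704.3373.

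\bibitem{Besse}
A.~L. Besse, \emph{Einstein Manifolds}, Springer, 1987.

\bibitem{CCG}
R.~R. Caldwell, A.~Chamblin, and G.~W. Gibbons, \emph{Pair creation of black
holes by domain walls}, Phys. Rev. D \textbf{53} (1996); arXiv:hep-th/9602126.

\bibitem{CG}
C.~Cederbaum and G.~J. Galloway, \emph{Photon surfaces with equipotential
time-slices}, J. Math. Phys. \textbf{62} (2021); arXiv:1910.04220.

\bibitem{Chicone}
C.~Chicone, \emph{The monotonicity of the period function for planar
Hamiltonian vector fields}, J. Differential Equations \textbf{69} (1987),
310--321.

\bibitem{Corvino}
J.~Corvino, \emph{Scalar curvature deformation and a gluing construction for
the Einstein constraint equations}, Comm. Math. Phys. \textbf{214} (2000),
137--189.

\bibitem{CN}
T.~Cruz and I.~Nunes, \emph{On static manifolds satisfying an overdetermined
Robin type condition on the boundary}, Proc. Amer. Math. Soc. \textbf{151}
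(2023).

\bibitem{CV}
T.~Cruz and F.~Vit\'orio, \emph{Prescribing the curvature of Riemannian
manifolds with boundary}, Calc. Var. Partial Differential Equations
\textbf{58} (2019).

\bibitem{FM}
A.~E. Fischer and J.~E. Marsden, \emph{Deformations of the scalar curvature},
Duke Math. J. \textbf{42} (1975), 519--547.

\bibitem{GS}
J.~Garriga and M.~Sasaki, \emph{Brane-world creation and black holes}, Phys.
Rev. D \textbf{62} (2000); arXiv:hep-th/9912118.

\bibitem{GL}
C.~R. Graham and J.~M. Lee, \emph{Einstein metrics with prescribed conformal
infinity on the ball}, Adv. Math. \textbf{87} (1991), 186--225.

\bibitem{HPW1}
C.~He, P.~Petersen, and W.~Wylie, \emph{Warped product rigidity}, Asian J.
Math. \textbf{19} (2015); arXiv:1110.2455.

\bibitem{HPW2}
C.~He, P.~Petersen, and W.~Wylie, \emph{Uniqueness of warped product Einstein
metrics and applications}, J. Geom. Anal. \textbf{25} (2015);
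arXiv:1110.2456.

\bibitem{KN}
S.~Kobayashi and K.~Nomizu, \emph{Foundations of Differential Geometry},
Vol.~I, Interscience, 1963.

\bibitem{Lafontaine}
J.~Lafontaine, \emph{A remark about static space times}, J. Geom. Phys.
\textbf{59} (2009), 50--53.

\bibitem{Lee}
J.~M. Lee, \emph{Fredholm operators and Einstein metrics on conformally
compact manifolds}, Mem. Amer. Math. Soc. \textbf{183} (2006), no.~864.

\bibitem{Medvedev}
V.~Medvedev, \emph{On the dimension of the space of static potentials on
three-manifolds}, arXiv:2603.28617.

\bibitem{Schaaf}
R.~Schaaf, \emph{A class of Hamiltonian systems with increasing periods},
J. Reine Angew. Math. \textbf{363} (1985), 96--109.

\bibitem{Sheng}
H.~Sheng, \emph{Localized deformation of the scalar curvature and the mean
curvature}, preprint, 2024.

\bibitem{SY}
H.~Sheng and C.~Yi, \emph{Rigidity and classification of manifolds with
maximal boundary static kernels}, arXiv:2611.07620.

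\bibitem{Tod}
K.~P. Tod, \emph{Spatial metrics which are static in many ways}, Gen.
Relativity Gravitation \textbf{32} (2000), 2079--2090.

\end{thebibliography}

\end{document}
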